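\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\jb}[1]{[\![#1]\!]}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{Half a trap period is a quantum speed limit for few-fermion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Correlated states of a few trapped fermions can be prepared by tuning their contact interaction in time, and it is desirable to do this quickly. For a one-dimensional harmonic trap of frequency $\omega$, the shortest duration has so far been estimated numerically. In this work, we prove that perfect fidelity requires a time of at least $\pi/\omega$. The bound holds for all particle numbers, mass ratios and final interaction strengths, however strong or broadband the control field is. It cannot be raised in general: for two particles, the infidelity can be made arbitrarily small if and only if the duration is at least $\pi/\omega$, for every repulsive final interaction. For any particle number, we also show that the optimal infidelity at leading order in the coupling vanishes with the power $7/2$ as the duration approaches $\pi/\omega$.
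\end{abstract}

\maketitle

\section{Introduction}

Systems of a few ultracold fermions can be prepared with a definite particle number, and their interaction can be tuned with a magnetic field~\cite{serwane}. A slow ramp of the interaction turns the non-interacting ground state into a strongly correlated one. The shortest time in which this transfer can be made with perfect fidelity is its quantum speed limit (QSL).

Li, P\k{e}cak, Sowi\'nski, Sherson and Nielsen~\cite{li} estimated the QSL for three fermions in a harmonic trap by global optimization. For one potassium and two lithium atoms they reached the fidelity $0.99$ in the time $2.7/\omega$. They noted that this is close to $\pi/\Delta$, where $\Delta$ is the relevant gap, and that the infidelity is not well described by a squared cosine. Variational shortcuts were later designed for two atoms~\cite{fogarty} and three atoms~\cite{kahan}. Such calculations provide good control fields, but they cannot exclude better ones. The usual energy-based bounds~\cite{deffner} do not settle the question, because the control is unbounded.

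There are also rigorous results on related problems. Positive minimal times with unbounded controls have been established for electric fields and other regular potentials~\cite{bct,bbs} and for bounded rank-one controls~\cite{lonigro}. These results identify states that cannot be steered quickly, and they do not cover the transfer considered here. For a single particle in a box, Mantile proved local controllability with a time-dependent delta potential in a sufficiently long time~\cite{mantile}. To our knowledge, no sharp bound is known for an interaction ramp in a harmonic trap, even for two particles.

In this paper, we prove that $T_{\rm QSL}\ge\pi/\omega$ for every two-flavor mixture (Theorem~\ref{t1}). We then show that $\pi/\omega$ is the exact threshold for two particles (Theorem~\ref{t2}), and we determine how it is approached at weak coupling for any particle number (Theorem~\ref{t3}). All results are analytical, and the Hilbert space is not truncated.

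\section{The model}

We consider the system of Ref.~\cite{li}, with arbitrary particle numbers $N_\downarrow,N_\uparrow\ge1$ and mass ratio $\mu>0$. In oscillator units ($\hbar=\omega=m_\downarrow=1$),
\begin{equation}
H(g)=\sum_{i=1}^{N_\downarrow}\frac{-\partial_{x_i}^2+x_i^2}{2}
+\sum_{j=1}^{N_\uparrow}\frac{-\mu^{-1}\partial_{y_j}^2+\mu y_j^2}{2}
+g\sum_{i,j}\delta(x_i-y_j).
\end{equation}
Let $N=N_\downarrow+N_\uparrow$, $z=(x_i,\sqrt\mu\,y_j)\in\mathbb R^N$ and $R=|z|$. Then
\begin{equation}
H(g)=H_0+gV,\qquad H_0=\tfrac12(-\nabla^2+R^2),\qquad V=\kappa\sum_a\delta(n_a\cdot z),
\end{equation}
where $\kappa=(1+1/\mu)^{-1/2}$ and the $n_a$ are the unit normals of the distinct contact planes. The initial state $\Psi_0$ is the non-degenerate fermionic ground state of $H_0$, with energy $E_0$. It equals $e^{-R^2/2}$ times a product of two Vandermonde determinants, which is a homogeneous harmonic polynomial. The target $\Psi_f$ is a ground state of $H(g_f)$ with $g_f\neq0$, and the fidelity is
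\begin{equation}
F(g,T)=|\langle\Psi_f|\Psi(T)\rangle|^2,\qquad i\partial_t\Psi=H(g(t))\Psi,\qquad \Psi(0)=\Psi_0 .
\end{equation}
A \emph{control field} is any real function $g$ of bounded variation, and $\|g\|_{\rm BV}=\sup|g|+{\rm Var}\,g$. Jumps and both signs are allowed, so all the clipped Fourier pulses of Ref.~\cite{li} are included. We define $T_{\rm QSL}$ as the infimum of the durations for which some control field gives $F=1$.

We write $\D^\alpha$ for the space with norm $\|f\|_\alpha=\|H_0^\alpha f\|$. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds up to positive constants. The dynamics is well defined because of the trace inequality
\begin{equation}\label{trace}
\langle f|V|f\rangle\le\epsilon\|\nabla f\|^2+C_\epsilon\|f\|^2\qquad(\epsilon>0).
\end{equation}
Indeed, for a step function, each jump $\delta g$ multiplies $\langle H+C\rangle$ by at most $1+C|\delta g|$. Hence
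\begin{equation}\label{cont}
\|\Psi_g(t)\|_{1/2}\le C,\qquad \|\Psi_g(t)-\Psi_{g'}(t)\|^2\le C\|g-g'\|_{L^1},
\end{equation}
where $C$ depends on the fields only through their BV norms. Approximation by step functions extends the solution and Eq.~\eqref{cont} to all control fields.

We say that $\Phi$ has a \emph{Gaussian tail} if $e^{cR^2}\Phi\in L^2$ for some $c>0$. Every eigenstate $\Phi$ of $H(g)$ has one, by Agmon's argument~\cite{agmon}. If $E$ is the eigenvalue and $\varphi=c\min(R^2,L^2)$, the energy of $e^\varphi\Phi$ is $\int(E+\frac12|\nabla\varphi|^2)e^{2\varphi}|\Phi|^2$. With Eq.~\eqref{trace} this gives $\int[(\frac12-2c^2)R^2-C]e^{2\varphi}|\Phi|^2\le0$, and one lets $L\to\infty$ with $c<1/2$.

We also use the known scaling transformation~\cite{niederer,gritsev}. Let $\ddot b+\Omega^2b=b^{-3}$ and $\dot\theta=b^{-2}$. Since $V(z/b)=bV(z)$, the pair
\begin{equation}\label{scale}
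\tilde\Psi(z,t)=b^{-N/2}e^{i\dot bR^2/2b}\,\Psi(z/b,\theta(t)),\qquad \tilde g(t)=g(\theta(t))/b(t)
\end{equation}
solves the same problem in a trap of frequency $\Omega$.

\section{Analytical methods}

The proof of the bound compares two facts. A transfer that takes less than half a period keeps a Gaussian tail throughout, whereas switching on the interaction destroys such a tail. Lemma~\ref{l1} gives the first fact, and Lemmas~\ref{l2} and~\ref{l3} prepare the second.

Persistence of Gaussian decay between two times was proved for classes of bounded potentials by Escauriaza, Kenig, Ponce and Vega~\cite{ekpv}. Contact planes are singular and extend to infinity, so we give a separate convexity argument.

\begin{lemma}\label{l1}
Let $T<\pi$. If $\Psi(0)$ and $\Psi(T)$ have Gaussian tails, then so does $\Psi(t)$ for all $0\le t\le T$.
\end{lemma}

\begin{proof}
Apply Eq.~\eqref{scale} with $\Omega=0$, $b=\sqrt{1+t^2}$ and $\theta=T/2+\arctan t$. We obtain an untrapped solution $\psi$ with bounded $\tilde g$ on the interval $|t|\le\tan(T/2)$, which is finite because $T<\pi$. Put $\varrho=|\psi|$ and $m_k=\langle R^k\rangle$.

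Let $a$ be a radial weight with $\nabla a=h^2z$ and bounded derivatives of orders two to four. The virial identity reads
\begin{equation}\label{vir}
\langle a\rangle''=\int\sum_{i,j}(\partial_i\partial_ja)\,\partial_i\bar\psi\,\partial_j\psi-\tfrac14\langle\nabla^4a\rangle+\tilde g\langle h^2V\rangle .
\end{equation}
It holds for solutions in $\D^{1/2}$, as one sees by differentiating the energy form along the flow of $\nabla a$. This flow preserves $\D^{1/2}$ and each contact plane, and it stretches the normal direction at the rate $h^2$. By Eq.~\eqref{trace} applied to $h\varrho$,
\begin{equation}\label{abs}
|\tilde g|\langle h^2V\rangle\le\tfrac12\int h^2|\nabla\varrho|^2+\tfrac12\langle|\nabla h|^2\rangle+C\langle h^2\rangle .
\end{equation}

We first show that all moments are bounded in time. This is known for $m_2$. Let $k\ge4$ be even, assume it for $m_{k-2}$, and take $h^2=[R^2/(1+R^2/L^2)]^{(k-2)/2}$ with $a(0)=0$. The Hessian of $a$ lies between $h^2$ and $C_kR^{k-2}$, and $|\nabla h|^2+|\nabla^4a|\le C_kR^{k-4}$, uniformly in $L$. Thus $\langle a\rangle''\ge\frac12\int h^2|\nabla\psi|^2-C_k'$, which bounds $\langle a\rangle$ in terms of its end values. As $L\to\infty$, $a$ increases to $R^k/k$. Hence $m_k$ is bounded, $\int R^{k-2}|\nabla\psi|^2$ is locally integrable in time, and Eq.~\eqref{vir} holds for $a=R^k/k$. Since all moments are bounded, they are also continuous up to the end points.

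We now track the dependence on $k$. Equation~\eqref{vir} becomes
\[
\frac{m_k''}{k}=\int R^{k-2}\big[|\nabla\psi|^2+(k-2)|\partial_R\psi|^2\big]
-\tfrac14(k-2)(k+N-2)(k+N-4)m_{k-4}+\tilde g\langle R^{k-2}V\rangle .
\]
With $j={\rm Im}(\bar\psi\partial_R\psi)$, the bracket is at least $|\nabla\varrho|^2+(k-2)(\partial_R\varrho)^2+(k-1)j^2/\varrho^2$. The first term absorbs the gradient term of Eq.~\eqref{abs}. For the other two we use the Hardy and Cauchy--Schwarz inequalities,
\[
\int R^{k-2}(\partial_R\varrho)^2\ge\tfrac14(k+N-4)^2m_{k-4},\qquad
\int R^{k-2}\frac{j^2}{\varrho^2}\ge\frac{(m_k')^2}{k^2m_k}.
\]
The terms of order $k^3m_{k-4}$ in $m_k''/k$ cancel, which leaves
\[
m_k''\ge(1-1/k)(m_k')^2/m_k-Ck^3m_{k-4}-Ck\,m_{k-2}
\]
with $C$ independent of $k$. By H\"older's inequality, $M=m_k^{1/k}$ satisfies $M''\ge-Ck^2/M^3-C/M$. Therefore $M''\ge-2C\sqrt k$ wherever $M\ge\sqrt k$. The Gaussian tails give $M\lesssim\sqrt k$ at both ends, so $M\lesssim\sqrt k$ throughout. The series $\sum_nc^nm_{2n}/n!$ then converges for small $c$.
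\end{proof}

Next we study how the final state depends on the control. Let $I$ be a compact interval with right end $t=0$. Let $X$ be the space of real functions supported in $I$ that belong to the Sobolev space $H^{1/8}(\mathbb R)$. A control field supported in an interval of length $\ell\le|I|$ has a Fourier transform of size $\lesssim\min(\ell,1/|\xi|)\|g\|_{\rm BV}$, so that
\begin{equation}\label{small}
\|g\|_X\lesssim\ell^{3/8}\|g\|_{\rm BV}.
\end{equation}
We denote by $\E(g,f)$ the value at $t=0$ of the solution that equals $e^{-iH_0t}f$ before the pulse. The next proof uses norms of Bourgain's type~\cite{bourgain}. Related one-particle estimates are given in Refs.~\cite{hmn,mantile}.

\begin{lemma}\label{l2}
The map $\E$ extends to a real-analytic map from $\{\|g\|_X<\epsilon_0\}\times\D^{3/8}$ to $\D^{3/8}$, for some $\epsilon_0>0$.
\end{lemma}

\begin{proof}
Let $\gamma_a$ be the restriction to the plane $a$ and $\Gamma=(\sqrt\kappa\,\gamma_a)_a$, so that $V=\Gamma^\dagger\Gamma$. Split $H_0$ into the number operator of the normal coordinate, with eigenfunctions $\phi_n$, and a tangential part $L_a\ge0$. For any function $W$,
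\begin{equation}\label{split}
\gamma_aW(H_0)\gamma_a^\dagger=\sum_n\phi_n(0)^2\,W(n+L_a).
\end{equation}
Here $\phi_n(0)^2\asymp(n+1)^{-1/2}$ for even $n$, and $\phi_n(0)=0$ for odd $n$.

Let $\zeta$ be a smooth cutoff equal to one on $I$, and put $\hat u(\tau)=\int e^{i\tau t-t}u(t)\,dt$. Duhamel's formula for $u=\Gamma\Psi$ gives, on $I$,
\begin{equation}\label{volt}
u=\zeta\,\Gamma e^{-iH_0t}f+\mathcal R(gu),\qquad
\E(g,f)=f-i\int\zeta\, e^{iH_0t}\Gamma^\dagger gu\,dt,
\end{equation}
where $\widehat{\mathcal Rq}=\Gamma(\tau+i-H_0)^{-1}\Gamma^\dagger\hat q$. We solve Eq.~\eqref{volt} on the whole time axis. With $\jb x=\sqrt{1+x^2}$ and $y=\tau-L_a$ on the plane $a$, define the $L^2$ norms
\[
\|q\|_-=\big\|\jb\tau^{3/8}\jb y^{-1/4}\hat q\big\|,\qquad
\|u\|_+=\big\|\jb\tau^{3/8}\jb y^{1/4}\min(\jb\tau,\jb y)^{-1/16}\hat u\big\|.
\]

\emph{Linear estimates.} Let $w_n=\min(\jb\tau,\jb{n-y})^{1/8}$. For real $y\le\tau$,
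\begin{equation}\label{sums}
\sum_n\frac{\phi_n(0)^2}{\jb{n-y}\,w_n}\lesssim\jb y^{-1/2},\qquad
\sum_n\frac{\phi_n(0)^2\,w_n}{\jb{n-y}}\lesssim\jb y^{-1/2}\min(\jb\tau,\jb y)^{1/8}.
\end{equation}
To check this, note that the terms with $|n-y|<y/2$ have $n\asymp y$ and $w_n=\jb{n-y}^{1/8}$, while all other terms have $\jb{n-y}\asymp n+\jb y$.

Put $G_\pm=\min(\jb\tau,\jb{\tau-H_0})^{\pm1/16}\jb{\tau-H_0}^{-1/2}$. Equations~\eqref{split} and~\eqref{sums} give
\[
\|\jb\tau^{3/8}G_-\Gamma^\dagger\hat q\|\lesssim\|q\|_-,\qquad
\|u\|_+\lesssim\|\jb\tau^{3/8}\Phi\|\quad\text{if }\hat u=\Gamma G_+\Phi .
\]
The resolvent equals $G_+G_-$ times a unitary function of $H_0$. The cutoff $\zeta$ produces rapidly decreasing functions of $\tau-H_0$, which absorb $G_\pm^{-1}$ and allow us to exchange $\jb\tau$ with $H_0$. Consequently
\[
\|\mathcal Rq\|_+\lesssim\|q\|_-,\qquad
\|\zeta\,\Gamma e^{-iH_0t}f\|_+\lesssim\|f\|_{3/8},\qquad
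\Big\|\int\zeta\, e^{iH_0t}\Gamma^\dagger q\,dt\Big\|_{3/8}\lesssim\|q\|_- .
\]
For the last bound we have used the Cauchy--Schwarz inequality in $\tau$ in each eigenspace of $H_0$.

\emph{Product estimate.} We claim that $\|gu\|_-\lesssim\|g\|_X\|u\|_+$. Fix an eigenvalue of $L_a$. Let $\tau'$ be the frequency of $u$ and $\xi=\tau-\tau'=y-y'$ that of $g$. Since $\jb\tau^{3/8}\lesssim\jb{\tau'}^{3/8}+\jb\xi^{1/8}(\jb y^{1/4}+\jb{y'}^{1/4})$, the weight on the left of the claim, divided by the two weights on the right, is
\[
\lesssim\jb y^{-1/4}\jb\xi^{-1/8}\jb{y'}^{-3/16}+\jb{\tau'}^{-5/16}\big(\jb{y'}^{-1/4}+\jb y^{-1/4}\big).
\]
In each term the decay exponents add up to $9/16$. A factor with exponent $s$ lies in $L^{9/(8s)}$, with a norm independent of its shift. Pair the convolution with an $L^2$ function of $\tau$. By H\"older's inequality, the three weighted functions of $\tau$, $\tau'$ and $\xi$ lie in spaces $L^{p_i}$ with $\sum_i1/p_i=2$. Young's inequality proves the claim, uniformly in the eigenvalue.

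Equation~\eqref{volt} is therefore solved by a convergent power series in $g$, linear in $f$. For bounded $g$ it describes the physical solution, because the equation for $q=gu$ has only one solution in $L^2(I)$. Indeed, with the damping $e^{-\lambda t}$ in place of $e^{-t}$, Eq.~\eqref{split} shows that the $L^2$ norm of $\mathcal R$ is $O(\lambda^{-1/4})$.
\end{proof}

Finally, we need the strength with which the interaction couples $\Psi_0$ to excited states. By parity and exchange symmetry, only the levels $E_0+2n$ with $n\ge0$ occur. Let $P_n$ be their projectors.

\begin{lemma}\label{l3}
For all $n\ge0$, $S_n:=\|P_nV\Psi_0\|^2\asymp(n+1)^{-1/2}$.
\end{lemma}

\begin{proof}
Each $\gamma_a\Psi_0$ is a nonzero finite sum of eigenfunctions of $L_a$, so Eq.~\eqref{split} gives the upper bound. Fix $a$ and a normalized eigenfunction $\chi$ of $L_a$, with eigenvalue $\lambda$, such that $\langle\chi|\gamma_a\Psi_0\rangle\ne0$. By parity, $m=E_0+2n-\lambda$ is even, and
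\[
\langle\phi_m\otimes\chi|V|\Psi_0\rangle=\kappa\,\phi_m(0)\langle\chi|\gamma_a\Psi_0\rangle+\langle\phi_m|w\rangle .
\]
The function $w$ collects the other planes. None of them is parallel to the plane $a$, so $w$ is a sum of Gaussians times polynomials, and $\langle\phi_m|w\rangle$ decays faster than any power of $m$. This gives the lower bound for large $n$.

It remains to show that no $S_n$ vanishes. The breathing mode $L_n^{(E_0-1)}(R^2)\Psi_0$, with $L_n^{(\nu)}$ a Laguerre polynomial, has the energy $E_0+2n$. Its overlap with $V\Psi_0$ is a positive multiple of
\[
\int_0^\infty s^{E_0-3/2}e^{-s}L_n^{(E_0-1)}(s)\,ds=4^{-n}\binom{2n}{n}\int_0^\infty s^{E_0-3/2}e^{-s}ds>0 .\qedhere
\]
\end{proof}

\section{Results}

We begin with the speed limit for general mixtures. The proof obtains analyticity from a symmetry and the inverse function theorem, an idea used by Angenent for parabolic equations~\cite{angenent}.

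\begin{theorem}\label{t1}
Let $N_\downarrow,N_\uparrow\ge1$, $\mu>0$ and $T<\pi$. Unless $g=0$ almost everywhere, $\Psi(T)$ has no Gaussian tail. Consequently, no eigenstate of any $H(g_f)$ with $g_f\ne0$ can be reached, and
\begin{equation}
T_{\rm QSL}\ge\pi/\omega .
\end{equation}
Moreover, $\sup\{F(g,T):\|g\|_{\rm BV}\le G\}<1$ for every finite $G$.
\end{theorem}

\begin{proof}
\emph{Step 1: a short pulse is an analytic function of the end states.} Take $I=[-1,0]$ in Lemma~\ref{l2}. The derivative of $\E$ with respect to $g$ at $(0,\Psi_0)$ is $Dg=-i\int g(t)e^{i(H_0-E_0)t}V\Psi_0\,dt$. By Lemma~\ref{l3},
\[
\|Dg\|_{3/8}^2\asymp\sum_{n\ge0}(n+1)^{1/4}\Big|\int g(t)e^{2int}dt\Big|^2\asymp\|g\|_X^2 .
\]
The last step holds because $g$ is real and $I$ is shorter than the period $\pi$. Thus $D$ has a bounded real-linear left inverse $\Lambda$. By the analytic inverse function theorem, $(g,f)\mapsto(\Lambda\E(g,f),f)$ has an analytic inverse on a neighborhood $\mathcal U$ of $(0,\Psi_0)$.

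\emph{Step 2: a family of pulses.} Suppose that $\Psi(T)$ has a Gaussian tail and that $g$ is not zero almost everywhere. Set $g=0$ before the protocol. Shift the time so that the essential support of $g$ begins at $t=-\ell$, where $\ell>0$ is small, and discard the times $t>0$. Fix the global phase so that $\Psi(t)=e^{-iE_0t}\Psi_0$ for $t<-\ell$. By Lemma~\ref{l1}, the state $\Phi$ at the new time $t=0$ has a Gaussian tail.

Apply Eq.~\eqref{scale} with $\Omega=1$ and
\[
b^2=(\cos t+\sigma\sin t)^2+\sin^2t,\qquad \cot\theta=\cot t+\sigma ,
\]
and call the new control field $g_\sigma$. Since $b(0)=1$, $\dot b(0)=\sigma$ and $\theta(0)=0$,
\begin{equation}\label{fam}
\E\big(g_\sigma,\,e^{i\sigma R^2/2}\Psi_0\big)=e^{i\sigma R^2/2}\Phi .
\end{equation}

\emph{Step 3: analyticity in $\sigma$.} The right side of Eq.~\eqref{fam} is analytic near $\sigma=0$ with values in $\D^{3/8}$. To see this, take a partition of unity $\chi_k$ supported in $k\le R\le k+2$, with uniformly bounded gradients. We have $\Phi\in\D^{1/2}$ and $\|f\|_{3/8}\le\|f\|^{1/4}\|f\|_{1/2}^{3/4}$. The Gaussian tail therefore gives, for some $c>0$ and complex $|\sigma|\le1$,
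\[
\|e^{i\sigma R^2/2}\chi_k\Phi\|_{3/8}\lesssim(k+1)\,e^{|\sigma|(k+2)^2/2-ck^2}.
\]
This is summable for small $|\sigma|$. The same argument applies to $\Psi_0$. By Eq.~\eqref{small}, the arguments of $\E$ in Eq.~\eqref{fam} lie in $\mathcal U$ when $\ell$ and the real number $\sigma$ are small. Step 1 now shows that $\sigma\mapsto g_\sigma\in X$ is analytic near zero.

For $\sigma\ge0$ we have $\theta(t)\le t$ on $I$, so $g_\sigma$ vanishes on $(-1,-\ell)$. By analyticity, it also vanishes there for small $\sigma<0$. But then $\theta(-\ell)>-\ell$, so $g$ vanishes almost everywhere near $-\ell$. This contradicts the choice of $\ell$.

Eigenstates have Gaussian tails, and $\Psi_0$ is not an eigenstate of $H(g_f)$ because $S_1>0$. Hence no eigenstate of $H(g_f)$ is reached. Finally, the set $\|g\|_{\rm BV}\le G$ is compact in $L^1$ by Helly's theorem. By Eq.~\eqref{cont} the supremum of $F$ on it is attained, and it is therefore below one.
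\end{proof}

We next show that the constant $\pi$ is sharp, by solving the two-particle problem.

\begin{theorem}\label{t2}
Let $N_\downarrow=N_\uparrow=1$, $\mu>0$ and $g_f>0$. The suprema below run over all control fields.
\begin{enumerate}
\item[(a)] If $T<\pi$, then $\sup_gF(g,T)<1$.
\item[(b)] If $T\ge\pi$, then $\sup_gF(g,T)=1$.
\item[(c)] For each $T\ge\pi$ and all sufficiently small $g_f$, a continuous ramp from $0$ to $g_f$ gives $F=1$. For $T>\pi$ it can be chosen non-negative.
\end{enumerate}
\end{theorem}

The center of mass separates. We absorb $\kappa$ into $g$ and drop the zero-point energy, so the relative motion is governed by $\frac12(-\partial_r^2+r^2-1)+g\delta(r)$. For even functions the contact condition is $\psi'(0^+)=g\psi(0)$. A wave that starts from $\phi_0$ and is driven by a source $f(t)$ at $r=0$ has the form
\begin{equation}\label{src}
\psi=\sum_{n\ge0}\frac{\phi_{2n}(0)}{\phi_0(0)}\,e^{-2int}c_n(t)\,\phi_{2n},\qquad
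c_n(t)=\delta_{n0}+\int_0^te^{2ins}f(s)\,ds .
\end{equation}
Its squared norm is $\sum_na_n|c_n|^2$, where $a_n=4^{-n}\binom{2n}{n}$. For the physical solution,
\begin{equation}\label{charge}
f=-\frac{ig}{\sqrt\pi}\Big(1+\int_0^tK(t-s)f(s)\,ds\Big),\qquad K(t)=\sum_na_ne^{-2int}=(1-e^{-2it})^{-1/2}.
\end{equation}
The target has the energy $2\eta$ with $0<\eta<1/2$. It is proportional to $\sum_n\phi_{2n}(0)\phi_{2n}/(n-\eta)$, and~\cite{busch}
\begin{equation}\label{ev}
\sum_n\frac{a_n}{\eta-n}=\frac{2\sqrt\pi}{g_f}>0 .
\end{equation}

\begin{proof}[Proof of (a)]
Suppose that $F\to1$ along a sequence of fields. Along a subsequence, $c_n(T)\to Ce^{2inT}/(n-\eta)$ for all $n$, with $C\ne0$. On $J=(T-\pi,T)$ define
\[
h(t)=c_0(t)+t/\pi-C'e^{-2i\eta t},
\]
with $c_0=1$ for $t<0$. The integral $\int_Je^{2int}d(e^{-2i\eta t})$ is a fixed nonzero multiple of $e^{2inT}/(n-\eta)$. We can thus choose $C'\neq0$ such that $\int_Je^{2int}dh\to0$ for all $n\ge0$. Integration by parts, together with the case $n=0$, gives $\int_Je^{2int}h\,dt\to0$ for $n\ge1$.

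Unitarity implies $|c_0|\le1$ for every field, so $h$ has a weak-$*$ limit point in $L^\infty(J)$. Its Fourier series contains only $e^{2int}$ with $n\ge0$. It is therefore the boundary value of a bounded holomorphic function in ${\rm Im}\,t>0$. On $(T-\pi,0)$ it equals the entire function $1+t/\pi-C'e^{-2i\eta t}$, so the two agree in the whole half-plane. This is impossible, because the latter function is unbounded there.
\end{proof}

For part (b), we first find a source that performs the transfer while the norm never exceeds one. We then store the missing norm in a tightly bound molecule. Physically, this is association by a modulated field~\cite{thompson}. Mathematically, filling a deficit with fast oscillations goes back to Nash~\cite{nash}.

\begin{proof}[Proof of (b)]
It suffices to take $T=\pi$, since one can first wait at $g=0$.

\emph{Step 1: the source.} In Eq.~\eqref{src} choose
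\[
f(t)=-\frac1\pi-Ae^{i\eta(\pi-2t)},\qquad A^{-2}=\sin^2(\pi\eta)\sum_{n\ge0}\frac{a_n}{(n-\eta)^2},\qquad A>0.
\]
Then $c_n(\pi)=A\sin(\pi\eta)/(n-\eta)$, so $\psi(\pi)$ is the normalized target. Since $a_n\le1$ and $\sum_{n\in\mathbb Z}(n-\eta)^{-2}=\pi^2/\sin^2\pi\eta$, we have $\pi A\ge1$.

Put $x_0=1-t/\pi$, $x_n=-\sin(nt)/\pi n$ for $n\geq1$, and $y_n=\sin[(n-\eta)t]/(n-\eta)$. Then
\[
\|\psi(t)\|^2=1+P+2A\cos[\eta(\pi-t)]\,Y,\qquad
P=\sum_na_n(x_n^2+A^2y_n^2)-1,\qquad Y=-\sum_na_nx_ny_n .
\]
Both $P$ and $Y$ vanish at $0$ and $\pi$. Their slopes at $\pi$ are $A^2\sin2\pi\eta$ and $\pi^{-1}\sin\pi\eta$ times the sum~\eqref{ev}, and hence positive. With $\beta=t/2-\pi/4$ we have $K=e^{i\beta}/\sqrt{2\sin t}$ on $(0,\pi)$. Termwise differentiation gives
\[
P''=\frac{2[\cos\beta+\pi^2A^2\cos(\beta+2\eta t)]}{\pi^2\sqrt{2\sin t}},\qquad
Y''+\eta^2Y=\frac{2\cos(\beta+\eta t)}{\pi\sqrt{2\sin t}} .
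\]
Each right side changes sign at most once, from positive to negative. For $Y$ this follows from $-\pi/4\le\beta+\eta t<3\pi/4$. For $P$, let $\vartheta=\beta+2\eta t$ and consider $\cos\vartheta/\cos\beta$. This ratio is non-negative for $\vartheta\le\pi/2$. It decreases for $\pi/2\le\vartheta\le\pi$, where $\beta>0$. It is at most $-1$ for $\vartheta\ge\pi$, because $\vartheta-\pi\le\beta$. The assertion follows from $\pi A\ge1$.

These properties imply $P,Y\le0$. Let $(Z,\nu)$ be $(P,0)$ or $(Y,\eta)$. After the sign change,
\[
Z(t)=-Z'(\pi)\frac{\sin\nu(\pi-t)}{\nu}+\int_t^\pi\frac{\sin\nu(s-t)}{\nu}\,(Z''+\nu^2Z)(s)\,ds\le0 ,
\]
where $\nu=0$ is understood as a limit. Before the sign change, $Z\le0$ by the maximum principle, which applies because $\nu<1$. Hence $\|\psi(t)\|\le1$.

Continue $\psi$ by the stationary initial and target states outside $[0,\pi]$. Average it over a narrow smooth time window and multiply it by a constant slightly below one. The new $\psi$ still solves the oscillator equation for $r\ne0$, and its end states are as close as we wish to the desired ones. The functions $u_0=\psi(0,t)$, $q_0=\psi'(0^+,t)$ and $B=(1-\|\psi\|^2)^{1/2}>0$ are smooth, and $B$ is as small as we wish at both ends. The continuity equation gives $B\dot B=-{\rm Im}(\bar u_0q_0)$.

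\emph{Step 2: the control field.} For small $\epsilon>0$ let $E=e^{it/2\epsilon^4}$, $w_n=e^{-\sqrt n|r|/\epsilon^2}$ and $u_1=B/\epsilon$. Define
\[
\psi_\epsilon=\psi+\sum_{n=1}^5u_nE^nw_n+(i\epsilon\dot BE-\rho)|r|w_1 ,
\]
with $u_2(t),\dots,u_5(t)$ and $\rho(t)$ to be chosen. Its value and slope at $r=0^+$ are $U$ and $Q-\rho$, where
\[
U=\sum_{n=0}^5u_nE^n,\qquad Q=q_0-\epsilon^{-2}\sum_{n=1}^5\sqrt n\,u_nE^n+i\epsilon\dot BE .
\]
The contact condition holds exactly if we set
\begin{equation}\label{field}
g={\rm Re}(Q/U),\qquad \rho=i\,{\rm Im}(\bar UQ)/\bar U .
\end{equation}

We now make $\rho$ small. The coefficient of $E^0$ in ${\rm Im}(\bar UQ)$ is ${\rm Im}(\bar u_0q_0)+B\dot B=0$. Apart from terms $\epsilon\dot Bu_k$ with $k\neq1$ and their conjugates, the coefficient of $E^n$ in $\bar UQ-U\bar Q$ is $-\epsilon^{-2}C_n$, where
\[
C_n=\sum_{k=0}^{5-n}(\sqrt{k+n}-\sqrt k)\,\bar u_ku_{k+n}+\epsilon^2\bar q_0u_n\qquad(1\le n\le5).
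\]
We impose $\epsilon C_n=0$ for $n=1,\dots,4$. At $\epsilon=0$ these equations read $B[\bar u_0+(\sqrt2-1)u_2]=0$ and $Bu_3=Bu_4=Bu_5=0$. Since $B>0$, the implicit function theorem gives a solution that is smooth in $(t,\epsilon)$. The equations for $n=2,3,4$ then give $u_3=O(\epsilon)$, $u_4=O(\epsilon^2)$ and $u_5=O(\epsilon^3)$. Thus $C_5=O(\epsilon^3)$ and ${\rm Im}(\bar UQ)=O(\epsilon)$. As $|U|\asymp1/\epsilon$, the field $g$ is smooth, $\rho=O(\epsilon^2)$ and $\dot\rho=O(\epsilon^{-2})$.

It remains to insert $\psi_\epsilon$ into the Schr\"odinger equation for $r\ne0$. Each $E^nw_n$ solves the untrapped equation there. The term $i\dot u_1Ew_1$ is cancelled by the contribution of $i\epsilon\dot BE|r|w_1$. All other terms are $O(\epsilon)$ in $L^2$, because on $r>0$
\[
\|w_n\|\asymp\epsilon,\qquad\|rw_1\|\asymp\epsilon^3,\qquad\|r^2w_n\|\asymp\epsilon^5,\qquad\|(rw_1)''\|\asymp\epsilon^{-1}.
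\]
By unitarity, the true evolution of $\psi_\epsilon(0)$ under the field~\eqref{field} stays within $O(\epsilon)$ of $\psi_\epsilon$. Also $\|\psi_\epsilon-\psi\|=B+O(\epsilon)$. Letting first $\epsilon\to0$ and then removing the smoothing and rescaling of Step 1, we obtain $F\to1$.
\end{proof}

Part (c) follows from the standard linearization method~\cite{bl,mantile}.

\begin{proof}[Proof of (c)]
The functions in $H^1(0,T)$ that vanish at $t=0$ form an algebra, on which convolution with the integrable kernel $K$ is bounded. For small $g$ in this space, Eq.~\eqref{charge} thus has a solution $f$ in the same space, analytic in $g$. By Eq.~\eqref{src}, $\partial_t\psi(T)$ is proportional to $\psi(T)$ if
\[
Z_n(g):=\int_0^Te^{2int}\big[c_0(T)\dot f(t)-f(T)f(t)\big]dt=0\qquad\text{for all }n\ge1 .
\]
In that case $\psi(T)$ is an eigenstate for the coupling $g(T)$. Being close to $\phi_0$, it is the ground state.

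The map $Z$ is analytic with values in $\ell^2$, and its linear part is $-i\pi^{-1/2}\int e^{2int}\dot g\,dt$. Let $J$ be the interval of length $\pi$ centered in $[0,T]$. The linear part maps the real space $H^1_0(J)$ isomorphically onto $\ell^2$. It annihilates the ramp $v$ from $0$ to $1$ whose derivative is the convolution of the uniform distributions on $[0,\pi]$ and $[0,T-\pi]$. The implicit function theorem gives a zero $g=g_fv+w$ of $Z$, with $w\in H^1_0(J)$ of size $O(g_f^2)$. For $T>\pi$, $v$ is bounded away from zero on $J$, so $g\ge0$ for small $g_f$.
\end{proof}

We return to arbitrary particle numbers and ask how the fidelity is lost below the speed limit. Let $g=g_fv(t)$, where the shape $v$ has bounded variation and is extended by $0$ for $t<0$ and by $1$ for $t>T$.

\begin{theorem}\label{t3}
For any $N_\downarrow,N_\uparrow\ge1$, $\mu>0$ and fixed shape $v$, we have $1-F=g_f^2\,\mathcal I[v]+O(g_f^3)$ as $g_f\to0$, where
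\begin{equation}
\inf_v\mathcal I[v]\asymp(\pi-T)^{7/2}\qquad(\pi/2\le T<\pi).
\end{equation}
This also holds if only monotone ramps are allowed. At $T=\pi$, the linear ramp gives $1-F=O(g_f^4)$.
\end{theorem}

\begin{proof}
Lemma~\ref{l2} justifies expanding $\Psi(T)$ in $g_f$, and perturbation theory for forms~\cite{kato} does the same for $\Psi_f$. For $n\ge1$, the first-order components of $e^{iE_0T}\Psi(T)$ and of $\Psi_f$ are
\[
-ig_fe^{-2inT}\int_0^Te^{2int}v\,dt\;P_nV\Psi_0\qquad\text{and}\qquad-\frac{g_f}{2n}P_nV\Psi_0 .
\]
Subtracting them and integrating by parts, we find $\sqrt{1-F}=|g_f|\sqrt{\mathcal I[v]}+O(g_f^2)$, where
\[
\mathcal I[v]=\sum_{n\ge1}\frac{S_n}{4n^2}|d_n|^2,\qquad d_n=\int e^{2int}dv(t).
\]
For the linear ramp with $T=\pi$, all $d_n$ with $n\ge1$ vanish. This is the familiar cancellation for a ramp that lasts one full period of the excitations.

Let $\delta=\pi-T$. For the upper bound, take the slope $2/\pi$ during the first and the last $\delta/2$, and the slope $1/\pi$ in between. Then $|d_n|=|\sin2n\delta-2\sin n\delta|/\pi n$. By Lemma~\ref{l3},
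\[
\mathcal I[v]\lesssim\sum_{n\ge1}n^{-9/2}\min\{1,(n\delta)^6\}\lesssim\delta^{7/2}.
\]
For the lower bound, rescale a fixed smooth bump to a function $p$ of unit integral supported in $(T,\pi)$. Its coefficients $p_n=\int e^{2int}p\,dt$ obey $|p_n|\lesssim(1+n\delta)^{-2}$. Since $\int p\,dv=0$ and $p_0=d_0=1$, Parseval's identity gives
\[
1\le2\sum_{n\ge1}|p_nd_n|\lesssim\mathcal I[v]^{1/2}\Big(\sum_{n\ge1}n^{5/2}|p_n|^2\Big)^{1/2}\lesssim\mathcal I[v]^{1/2}\,\delta^{-7/4}.\qedhere
\]
\end{proof}

\section{Discussion}

Theorem~\ref{t1} applies to the three systems of Ref.~\cite{li} at the value $g_f=10$ used there. The duration $2.7/\omega$ found for $F=0.99$ thus lies strictly below their true speed limit, and no enlargement of the Fourier basis can give $F=1$ at that duration. The theorem also covers excited targets and finite superpositions of interacting eigenstates.

The origin of the bound differs from the estimate $\pi/\Delta$. At weak coupling the nearest coupled level has $\Delta=2\omega$, so that estimate would give $\pi/2\omega$, which is too small by at least a factor of two. The reason is that a contact interaction excites the whole ladder of levels (Lemma~\ref{l3}). In classical terms, fast pairs are emitted when the interaction is switched on, and they meet again only after half a period. At weak coupling, Theorem~\ref{t3} also excludes a squared-cosine law, which would give the exponent $2$. This is in line with the poor fit reported in Ref.~\cite{li}, although we have not proved the exponent $7/2$ at $g_f=10$.

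Some questions remain open. For three or more particles at finite $g_f$ we prove a lower bound only, and the true QSL may be larger. For these systems the fidelity gap in Theorem~\ref{t1} may depend on $G$. We give no numerical value for the gap, so the shortest duration for $F=0.99$ is not determined. Finally, the fields in Theorem~\ref{t2}(b) are strongly attractive and rapidly modulated. They identify the threshold of the ideal contact model, but we do not know whether non-negative fields reach it at large $g_f$. All the lower bounds hold with or without the constraint $g\ge0$.

\section{Conclusion}

We have proved that an interacting eigenstate of a harmonically trapped two-flavor mixture cannot be prepared from the non-interacting ground state in less than half a trap period by tuning the contact interaction. This replaces numerical estimates for three particles by a bound for all particle numbers, masses and couplings. For two particles, half a period is the exact threshold at every repulsive coupling. For all mixtures it is the exact threshold at leading order in the coupling, where the optimal infidelity vanishes as $(\pi-\omega T)^{7/2}$. A natural next problem is to decide whether three fermions can be brought to a strongly correlated ground state with perfect fidelity in any finite time.

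\begin{thebibliography}{99}
\bibitem{serwane} F. Serwane \emph{et al.}, Science \textbf{332}, 336 (2011).
\bibitem{li} X. Li, D. P\k{e}cak, T. Sowi\'nski, J. Sherson, and A. E. B. Nielsen, \emph{Global optimization for quantum dynamics of few-fermion systems}, arXiv:1801.09585.
\bibitem{fogarty} T. Fogarty, L. Ruks, J. Li, and Th. Busch, \emph{Fast control of interactions in an ultracold two atom system: Managing correlations and irreversibility}, arXiv:1806.08506.
\bibitem{kahan} A. Kahan, T. Fogarty, J. Li, and Th. Busch, \emph{Driving interactions efficiently in a composite few-body system}, arXiv:1908.11603.
\bibitem{deffner} S. Deffner and S. Campbell, J. Phys. A \textbf{50}, 453001 (2017).
\bibitem{bct} K. Beauchard, J.-M. Coron, and H. Teismann, \emph{Minimal time for the bilinear control of Schr\"odinger equations}, arXiv:1401.6828.
\bibitem{bbs} I. Beschastnyi, U. Boscain, and M. Sigalotti, \emph{An obstruction to small-time controllability of the bilinear Schr\"odinger equation}, arXiv:1911.12994.
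\bibitem{lonigro} D. Lonigro, \emph{Rank-one quantum control in infinite dimensions with application to closed waveguides}, arXiv:2612.48969.
\bibitem{mantile} A. Mantile, \emph{Stability and control of a 1D quantum system with confining time dependent delta potentials}, arXiv:1006.3329.
\bibitem{agmon} S. Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations} (Princeton University Press, 1982).
\bibitem{niederer} U. Niederer, Helv. Phys. Acta \textbf{46}, 191 (1973).
\bibitem{gritsev} V. Gritsev, P. Barmettler, and E. Demler, New J. Phys. \textbf{12}, 113005 (2010).
\bibitem{ekpv} L. Escauriaza, C. E. Kenig, G. Ponce, and L. Vega, \emph{Hardy's uncertainty principle, convexity and Schr\"odinger evolutions}, arXiv:0802.1608.
\bibitem{bourgain} J. Bourgain, Geom. Funct. Anal. \textbf{3}, 107 (1993).
\bibitem{hmn} T. Hmidi, A. Mantile, and F. Nier, Math. Phys. Anal. Geom. \textbf{13}, 83 (2010).
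\bibitem{angenent} S. B. Angenent, Proc. R. Soc. Edinburgh A \textbf{115}, 91 (1990).
\bibitem{busch} Th. Busch, B.-G. Englert, K. Rz\k{a}\.zewski, and M. Wilkens, Found. Phys. \textbf{28}, 549 (1998).
\bibitem{thompson} S. T. Thompson, E. Hodby, and C. E. Wieman, Phys. Rev. Lett. \textbf{95}, 190404 (2005).
\bibitem{nash} J. Nash, Ann. Math. \textbf{60}, 383 (1954).
\bibitem{bl} K. Beauchard and C. Laurent, J. Math. Pures Appl. \textbf{94}, 520 (2010).
\bibitem{kato} T. Kato, \emph{Perturbation Theory for Linear Operators} (Springer, 1966), Chap.~VII, Sec.~4.
\end{thebibliography}

\end{document}
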